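\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremAR}{Theorem AR}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\x}{\mathbf x}
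\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\q}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\0}{\mathbf 0}
\newcommand{\eps}{\varepsilon}

\title{The Khintchine--Groshev theorem without monotonicity for matrices with independent fractal entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen and Ram\'irez showed that the inhomogeneous Khintchine--Groshev theorem for $n\times m$ matrices needs no monotonicity when $nm>2$, even if the targets move. We prove that in high dimensions the same is true for fractal measures. Let the entries of the matrix be independent, each having, for example, a non-atomic self-similar law or an Ahlfors regular law of any positive dimension. If $n\ge2$ and $nm$ is large in terms of a single non-concentration constant, then the theorem of Allen and Ram\'irez holds unchanged. In particular, it holds on all large Cartesian powers of the middle-third Cantor set. We also prove a Jarn\'ik theorem without monotonicity on such sets, in an essentially optimal range of exponents.

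The first result is a case of a \emph{universality principle}: for arbitrary multivariate targets with polynomial decay, the set of approximable matrices has the same fractal measure as Lebesgue measure. The proofs are elementary, and use neither self-similarity nor pointwise Fourier decay.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The fractal measure theory}

Let $\I=[0,1]$, and regard $\x\in\I^{nm}$ as an $n\times m$ matrix. A \emph{ball} $B\subset\R^m/\Z^m$ is a product of $m$ open arcs of equal length, and may be empty. We write $|\cdot|$ both for Lebesgue measure and for the maximum norm. Given a nonzero row vector $\q\in\Z^n$, put
\[
A(\q,B)=\{\x\in\I^{nm}:\q\x\bmod 1\in B\}.
\]
For a family of balls $\Psi=(B_\q)_{\q\ne\0}$, let $\cA_{n,m}(\Psi)$ be the set of matrices lying in $A(\q,B_\q)$ for infinitely many $\q$. A sequence $(B_q)_{q\in\N}$ is identified with the family $B_\q=B_{|\q|}$. When the balls have a common center $\y$ and radii $\psi$, we write $\cA^\y_{n,m}(\psi)$. Our starting point is the following form of the Khintchine--Groshev theorem.

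\begin{theoremAR}[{Allen--Ram\'irez \cite[Theorem 2]{AR}}]
If $nm>2$ and $\Psi=(B_q)_{q\in\N}$ is a sequence of balls, then $|\cA_{n,m}(\Psi)|$ is $0$ or $1$ according as $\sum q^{n-1}|B_q|$ converges or diverges.
\end{theoremAR}

\begin{remark*}[On attribution]
The point is that $|B_q|$ need not be monotonic. The homogeneous theory for $nm>1$ was completed by Beresnevich and Velani \cite{BV}, following Gallagher and Sprind\v zuk. For concentric balls, the two cases with $nm=2$ have since been settled by Kim \cite{Kim} and by Allen, Hauke-Treuer and Ram\'irez \cite{AHR}.
\end{remark*}

How much of this theory survives when Lebesgue measure is replaced by a fractal measure? The question goes back to Mahler \cite{Mahler} for the middle-third Cantor set, and Kleinbock, Lindenstrauss and Weiss \cite{KLW} asked for Khintchine-type theorems for friendly measures. After work of Khalil and Luethi \cite{KL}, Khintchine's theorem for self-similar measures was proved by B\'enard, He and Zhang \cite{BHZ1,BHZ2}. There are recent extensions to weights, to self-affine products and to images of self-similar measures \cite{AG,Zhang,Shao}. These theorems rest on equidistribution in the space of lattices. They concern monotonic functions, and measures built from iterated function systems. A second approach \cite{Yu,CVY,DJ,CY} reaches some inhomogeneous and restricted problems, but needs a large Fourier $\ell^1$ dimension, which the middle-third Cantor measure does not have. We know of no earlier analogue of Theorem AR for any power of that measure.

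We show that, in high dimensions, independence of the entries can replace all such structure. Each entry only has to fluctuate at every scale.

\begin{definition}
Let $c>0$. A probability measure $\nu$ on $\R$ is \emph{$c$-diffuse} if it is the law of a random variable $\xi$ whose probability space has successively finer finite partitions $\cP_0,\cP_1,\dots$ with the following property. On each cell of $\cP_j$, the variable $\xi$ takes values in an interval of length $2^{-j}$ and has conditional variance at least $c\,4^{-j}$. A \emph{$c$-diffuse product} is a product of $c$-diffuse measures on $\I$, not necessarily equal.
\end{definition}

Lebesgue measure is $\frac1{12}$-diffuse, and the middle-third Cantor measure is $\frac1{72}$-diffuse. Every non-atomic self-similar measure on $\I$ is diffuse, with or without overlaps. So is every doubling measure with uniformly perfect support, and hence every Ahlfors regular measure of positive dimension (Lemma~\ref{lem:examples}).

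\begin{theorem}\label{thm:KG}
For every $c>0$ there is $N$ with the following property. Let $n\ge2$ and $nm\ge N$, and let $\mu$ be a $c$-diffuse product on $\I^{nm}$. Then every sequence of balls $\Psi=(B_q)_{q\in\N}$ satisfies
\[
\mu(\cA_{n,m}(\Psi))=
\begin{cases}
0&\text{if }\sum_{q=1}^\infty q^{n-1}|B_q|<\infty,\\[1ex]
1&\text{if }\sum_{q=1}^\infty q^{n-1}|B_q|=\infty.
\end{cases}
\]
\end{theorem}

We deduce this from our main result, in which the center and radius of the target may depend arbitrarily on the vector $\q$.

\begin{theorem}[Universality]\label{thm:univ}
For all $c,\eta>0$ there is $N$ with the following property. Let $nm\ge N$, and let $\mu$ be a $c$-diffuse product on $\I^{nm}$. If $\Psi=(B_\q)$ is a family of balls with
\begin{equation}\label{eq:decay}
|B_\q|\le|\q|^{-\eta n}\qquad\text{for all but finitely many }\q,
\end{equation}
then
\[
\mu(\cA_{n,m}(\Psi))=|\cA_{n,m}(\Psi)|\in\{0,1\}.
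\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:KG}]
If the series converges, then $|B_q|\le q^{1-n}$ for large $q$. If it diverges, we may shrink the balls until $|B_q|\le q^{1-n}$, and it still diverges. Since $n-1\ge n/2$, Theorem~\ref{thm:univ} applies with $\eta=1/2$. Now use Theorem AR.
\end{proof}

In the same way, Theorem~\ref{thm:univ} transfers any Lebesgue measure criterion to $\mu$, for targets satisfying \eqref{eq:decay}. Catlin's criterion is one example. For Lebesgue measure, the dichotomy below holds for all $n,m,\psi$. This was proved by Ram\'irez \cite[Theorem 2]{Ram}, building on the solution of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite{KM}.

\begin{corollary}
Let $n,m,\mu,\eta$ be as in Theorem~\ref{thm:univ}, and let $\psi:\Z^n\to\R_{\ge0}$ satisfy $(2\psi(\q))^m\le|\q|^{-\eta n}$ for large $|\q|$. Then $\mu(\cA^\0_{n,m}(\psi))$ is $0$ or $1$ according as
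\[
\sum_{\q\ne\0}\#\{\mathbf p\in\Z^m:|\mathbf p|\le|\q|,\ \gcd(\mathbf p,\q)=1\}\cdot\sup_{t\in\N}\left(\frac{\psi(t\q)}{t|\q|}\right)^m
\]
converges or diverges.
\end{corollary}

For $n=1$ we obtain Khintchine's theorem with moving targets along the integers, the primes, the squares, or any other sequence of polynomial growth. Here $\|\cdot\|$ is the distance to the nearest integer point.

\begin{corollary}\label{cor:sparse}
Let $q_1<q_2<\cdots$ be positive integers with $q_k\le k^C$ for large $k$. Let $m$ be large in terms of $c$ and $C$, and let $\mu$ be a $c$-diffuse product on $\I^m$. For any non-increasing $\psi$ and any points $\y_k\in\R^m$, the inequality $\|q_k\x-\y_k\|<\psi(q_k)$ has infinitely many solutions for $\mu$-almost no or $\mu$-almost every $\x$, according as $\sum_k\psi(q_k)^m$ converges or diverges.
\end{corollary}

Each of the restrictions on $n$, $m$ and $\Psi$ is needed in some form. Part (b) below is a version of the familiar resonance with powers of $3$, studied in \cite{LSV}.

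\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(a)] For every $n,m$ there is a missing-digit measure $\nu$ such that the conclusion of Theorem~\ref{thm:KG} fails for $\mu=\nu^{nm}$.
\item[(b)] Let $\mu$ be a power of the middle-third Cantor measure. The conclusion of Theorem~\ref{thm:KG} fails for $n=1$ and every $m$. Without \eqref{eq:decay}, that of Theorem~\ref{thm:univ} fails for every $n,m$.
\end{itemize}
\end{proposition}

The threshold $N$ is effective but large, and we have not tried to optimize it. Our results say nothing about small powers of the Cantor set. It would be interesting to know whether, for $m=1$ and powers of an Ahlfors $d$-regular measure, it is enough that $nd$ exceed an absolute constant. The example in (a) shows that one cannot hope for more.

\subsection{An independence theorem at polynomial scales}

For Lebesgue measure, $A(\q,B)$ and $A(\br,B')$ are exactly independent whenever $\q$ and $\br$ are not parallel. The independence inheritance principle of \cite{AR} takes this for granted and deals with parallel pairs. For a fractal measure, even the measure of a single set $A(\q,B)$ is unknown. In dimension one there is only a crude bound $\nu(A(q,B))\ll|B|^\alpha$, for some small $\alpha>0$. Our main tool says that adding variables restores both equidistribution and independence, apart from very few exceptions.

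For a probability measure $\lambda$ on $\R^n$, let $\widehat\lambda(\bw)=\int e^{2\pi i\,\bw\cdot x}\,d\lambda(x)$, and put
\[
R_\lambda(\q;K)=\sum_{0<|k|\le K}|\widehat\lambda(k\q)|,\qquad
R_\lambda(\q,\br;K)=\sum_{0<|k|\le K}\ \sum_{|l|\le K}|\widehat\lambda(k\q+l\br)|.
\]
The first sum measures how far $\q\cdot x\bmod1$ is from being uniform at scale $1/K$. The second also measures its dependence on $\br\cdot x\bmod1$.

\begin{theorem}\label{thm:indep}
Let $c,\eps\in(0,1)$ and $a\ge1$, and let $n$ be large in terms of $c,\eps,a$. Let $\lambda$ be a $c$-diffuse product on $\I^n$, and let $H\ge2$. Suppose that $\br\in\Z^n$ has $|\br|\le H$ and at least $\eps n$ nonzero coordinates. Then all but $O(H^{\eps n})$ of the vectors $\q\in\Z^n$ with $|\q|\le H$ satisfy
\[
R_\lambda(\q;H^{an})\le R_\lambda(\q,\br;H^{an})\le 1/H.
\]
The implied constant depends only on $c,\eps,a,n$.
\end{theorem}

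Thus we reach scales far below the Dirichlet scale $H^{-n}$, while the exceptional set is so small that crude bounds suffice on it.

The proof uses \emph{flattening}: the Fourier transform of a diffuse measure decays polynomially outside a very sparse set of frequencies. Results of this kind are due to Kaufman \cite{Kau} and Tsujii \cite{Tsu} for self-similar measures, and to Rossi and Shmerkin \cite{RS} and Khalil \cite{Kha} under non-concentration hypotheses. We need a version that is uniform over arithmetic progressions, and give a short direct proof. Flattening is then used twice. At the scale $H^{an}$, it shows that few pairs $(k,l)$ matter. At the scale $H$, it shows that each such pair matters for few vectors $\q$. The second saving occurs once in each of the $n$ coordinates, and so outweighs the number of pairs.

\subsection{The Hausdorff measure theory}

A compact set $\cK\subset\I$ is \emph{Ahlfors $d$-regular} if it is the support of a probability measure $\nu$ with $\nu([x-r,x+r])\asymp r^d$ for $x\in\cK$ and $0<r\le1$. In \cite{AR}, Hausdorff measure statements follow from mass transference for linear forms. That principle does not apply inside $\cK^{nm}$, which may miss the approximating planes. Theorem~\ref{thm:indep} lets us argue directly.

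\begin{theorem}\label{thm:haus}
Let $\cK\subset\I$ be Ahlfors $d$-regular, let $m\ge1$, and let $0<\sigma_0<md$. If $n$ is large in terms of $\cK,m,\sigma_0$, then for all $0<\sigma\le\sigma_0$ and all sequences of balls $\Psi=(B_q)_{q\in\N}$,
\[
\cH^{nmd-\sigma}\big(\cA_{n,m}(\Psi)\cap\cK^{nm}\big)=
\begin{cases}
0&\text{if }\sum_{q=1}^\infty q^{n-1+\sigma}|B_q|^{1-\sigma/m}<\infty,\\[1ex]
\infty&\text{if }\sum_{q=1}^\infty q^{n-1+\sigma}|B_q|^{1-\sigma/m}=\infty.
\end{cases}
\]
\end{theorem}

For example, take $\psi(q)=q^{-v}$ with $0\le\frac{mv-n}{v+1}<\sigma_0$. Then, for every $\y$,
\[
\dim_H\big(\cA^\y_{n,m}(\psi)\cap\cK^{nm}\big)=nmd-m+\frac{n+m}{v+1}.
\]
So the approximable matrices have the same codimension in $\cK^{nm}$ as in $\I^{nm}$. Bugeaud and Durand \cite{BD} conjectured this behavior for the Cantor set itself, in an initial range of exponents. See He and Liao \cite{HL1,HL2} for recent results on self-similar sets.

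\begin{remark*}
The bound $md$ is optimal. If $0\in\cK$ and $d<1$, then every matrix with a zero row lies in $\cA^\0_{n,m}(\psi)$, however fast the positive function $\psi$ decays. Hence the convergence statement fails at $\sigma=md$.
\end{remark*}

\section{Lemmas}

Implied constants may depend on $n$, $m$, the diffuseness and regularity constants, and the fixed exponents. They never depend on integer vectors, frequencies, scales, or positions of targets. The exponents produced by the lemmas do not depend on $n$ or $m$.

The \emph{level} $H_\q$ of a nonzero integer vector is the power of $2$ with $H_\q/2\le|\q|<H_\q$. If $\mu$ is a $c$-diffuse product on $\I^{nm}$, we write $\lambda_1,\dots,\lambda_m$ for the laws of the columns of $\x$. The columns are independent, so $\mu(A(\q,B))$ and $\mu(A(\q,B)\cap A(\br,B'))$ are products of $m$ factors, one for each column.

\begin{lemma}\label{lem:BC}
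Let $F_1,F_2,\dots$ be events in a probability space, with $\mu(F_i)=(1+o(1))a_i$ and $\sum a_i=\infty$. Suppose that
\[
\mu(F_i\cap F_j)\le(1+\eps_j)a_ia_j+e_{ij}\quad(j\le i),\qquad
\sum_{j\le i\le Q}e_{ij}\ll1+\sum_{i\le Q}a_i,
\]
where $\eps_j\to0$. Then $\mu(\limsup F_i)=1$.
\end{lemma}

\begin{proof}
The hypotheses give $\sum_{i,j\le Q}\mu(F_i\cap F_j)\le(1+o(1))(\sum_{i\le Q}\mu(F_i))^2$. Apply the divergence Borel--Cantelli lemma \cite[Lemma 2.3]{Harman}.
\end{proof}

\begin{lemma}\label{lem:examples}
A probability measure $\nu$ on $\I$ is $c$-diffuse for some $c>0$ if it is non-atomic and self-similar, or if it is doubling on a uniformly perfect support.
\end{lemma}

\begin{proof}
In the first case, partition the coding space by the shortest words whose contraction ratio is at most $2^{-j}$. On each cell, $\xi$ is distributed as a copy of $\nu$ scaled by a factor between $r_{\min}2^{-j}$ and $2^{-j}$, where $r_{\min}$ is the least ratio in the system. So we may take $c=r_{\min}^2\operatorname{Var}(\nu)$.

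In the second case, use the dyadic cubes of Christ \cite{Christ}. They give nested partitions of the support, up to null sets, whose cells have diameter at most $2^{-j}$ and contain a relative ball of radius $\gg2^{-j}$. By uniform perfectness, each cell contains two relative balls whose radii and separation are $\gg2^{-j}$. By doubling, each of these carries a fixed proportion of the mass of the cell. The conditional variance is therefore $\gg4^{-j}$.
\end{proof}

The next two lemmas establish flattening.

\begin{lemma}\label{lem:sums}
For $c,\eps\in(0,1)$ there is an even integer $p$ with the following property. If $S$ is a sum of $p$ independent variables with $c$-diffuse laws, then
\[
\PP(\|kS-y\|\le1/T)\ll T^{-1+\eps}\qquad(k\in\Z\setminus\{0\},\ y\in\R,\ T\ge1).
\]
\end{lemma}

\begin{proof}
Let $M$ be a power of $2$, large in terms of $c$ and $\eps$, and put $p=M^2$. Realize the summands on the product of their probability spaces. Let $r_0$ be the power of $2$ with $1/(2|k|)<r_0\le1/|k|$, and put $r_t=r_0M^{-t}$. Let $\cG_t$ be generated by the partitions at scale $r_t$ of all the summands. Fix $z\in\R$, and define
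\[
S_t=\E[S\mid\cG_t],\qquad D_t=\frac{|S_t-z|}{Mr_t}.
\]
We claim that
\begin{equation}\label{eq:supermart}
\E[e^{-D_{t+1}}\mid\cG_t]\le M^{-1+\eps}e^{-D_t}.
\end{equation}

Condition on a cell of $\cG_t$. Then $S_{t+1}-S_t$ is a sum of $M^2$ independent centered variables. Each takes values in an interval of length $r_t$, and has variance at least $cr_t^2-r_{t+1}^2\ge cr_t^2/2$. Put $Y=(S_{t+1}-S_t)/(Mr_t)$, so that $D_{t+1}=M|Y\pm D_t|$. By the Berry--Esseen theorem, $Y$ lies in any given interval of length $1/M$ with probability $O_c(1/M)$. By Hoeffding's inequality, $|Y|\ge u$ with probability at most $2e^{-2u^2}$. Hence
\[
\E[e^{-D_{t+1}}\mid\cG_t]\le\min\left\{O_c(1/M),\ 2e^{-D_t^2/2}+e^{-MD_t/2}\right\}.
\]
For large $M$, the first bound gives \eqref{eq:supermart} when $D_t\le\frac\eps2\log M$, and the second gives it otherwise.

Hoeffding's inequality, applied to $S-S_t$, also gives
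\[
\PP(|S-z|\le r_t\mid\cG_t)\le2e^{-2\max(D_t-1,0)^2}\le7e^{-D_t}.
\]
Iterating \eqref{eq:supermart}, we obtain $\PP(|S-z|\le r_t\mid\cG_0)\le7M^{-(1-\eps)t}$ for every $z$.

We may assume that $T\ge2$. Choose $t$ with $M^t\le T/2<M^{t+1}$, so that $1/(|k|T)\le r_t$. On a cell of $\cG_0$, the variable $kS$ lies in an interval of length $p$. On that cell, the event $\|kS-y\|\le1/T$ is therefore covered by at most $p+3$ events of the form $|S-z|\le r_t$. The lemma follows.
\end{proof}

\begin{lemma}[Flattening along progressions]\label{lem:flat}
For $c,\eps\in(0,1)$ there are an integer $p(\eps)\ge2$ and a number $\gamma(\eps)>0$, both depending also on $c$, and a number $\alpha\in(0,1)$ depending only on $c$, with the following properties. For every $c$-diffuse $\nu$, all integers $k\ne0$ and $w$, and all $T\ge1$,
\begin{itemize}
\item[(i)] $\sum_{|t|\le T}|\widehat\nu(kt+w)|^{p(\eps)}\ll T^\eps$;
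\item[(ii)] $\#\{t\in\Z:|t|\le T,\ |\widehat\nu(t)|>T^{-\gamma(\eps)}\}\ll T^\eps$;
\item[(iii)] $\sum_{|t|\le T}|\widehat\nu(kt)|\ll T^{1-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p$ from Lemma~\ref{lem:sums}, and let $S=\xi_1-\xi_2+\dots-\xi_p$, where the $\xi_i$ are independent with law $\nu$. Then $\E e^{2\pi iuS}=|\widehat\nu(u)|^p$. Let $L=\lceil2T\rceil$, and let $F(x)=\sum_{|t|<L}(1-|t|/L)e^{2\pi itx}\ge0$ be the Fej\'er kernel. We have
\[
\frac12\sum_{|t|\le T}|\widehat\nu(kt+w)|^p\le\E\big[e^{2\pi iwS}F(kS)\big]\le\E F(kS).
\]
Divide the circle into $L$ equal arcs. Each contains $kS$ with probability $\ll L^{-1+\eps}$, and the suprema of $F$ on these arcs add up to $O(L)$. This proves (i). Markov's inequality gives (ii) with $\gamma(\eps)=\eps/(2p(\eps/2))$. H\"older's inequality gives (iii) with $\alpha=1/(2p(1/2))$.
\end{proof}

We now pass from Fourier coefficients to measures of sets. Conditions such as $\q\cdot x\in J$ are understood modulo $1$.

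\begin{lemma}\label{lem:selberg}
Let $\lambda$ be a probability measure on $\R^n$, let $I,J$ be arcs, and let $K,L\ge1$. Then
\begin{align}
\big|\lambda(\q\cdot x\in J)-|J|\big|&\le K^{-1}+(|J|+K^{-1})R_\lambda(\q;K),\label{eq:one}\\
\lambda(\q\cdot x\in J,\ \br\cdot x\in I)&\le(|J|+K^{-1})(|I|+L^{-1})\sum_{|k|\le K}\sum_{|l|\le L}|\widehat\lambda(k\q+l\br)|.\label{eq:two}
\end{align}
If $\mu$ is a $c$-diffuse product on $\I^{nm}$, then for every $\q\ne\0$ and every ball $B$,
\begin{equation}\label{eq:crude}
\mu(A(\q,B))\ll|B|^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Selberg's trigonometric polynomials \cite[Chapter 1]{Mont} satisfy $f^-\le1_J\le f^+$, have degree at most $K$, and lie within $1/K$ of $1_J$ in $L^1$. Their coefficients are thus at most $|J|+1/K$ in modulus. Integrating them gives \eqref{eq:one}, and integrating the product of the majorants for $J$ and $I$ gives \eqref{eq:two}. For \eqref{eq:crude}, apply \eqref{eq:one} in each column with $K=1/|J|$, and use Lemma~\ref{lem:flat}(iii) in a coordinate where $q_i\ne0$.
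\end{proof}

\begin{lemma}\label{lem:boxes}
Let $E\subset\R^m/\Z^m$ be a finite union of balls with sides at least $\ell$, and let $0<\rho<\ell$. If a measure $\pi$ gives every ball of side $\rho$ a mass between $M_-\rho^m$ and $M_+\rho^m$, then
\[
M_-(1-\rho/\ell)^m|E|\le\pi(E)\le M_+(1+\rho/\ell)^m|E|.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the ball of side $\rho$ about $\0$. Form $E^-$ by shortening the side of each ball by $\rho$, so that $E^-+Q=E$. Fubini's theorem gives
\[
\int_{E^-}\pi(\z+Q)\,d\z\le\rho^m\pi(E)\le\int_{E+Q}\pi(\z+Q)\,d\z.
\]
If every arc in a union of arcs has length at least $\ell$, then lengthening each by $\rho$ multiplies the measure of the union by at most $1+\rho/\ell$. Applying this to slices, one coordinate at a time, gives $|E+Q|\le(1+\rho/\ell)^m|E|$. In the same way, $|E|\le(1-\rho/\ell)^{-m}|E^-|$.
\end{proof}

The last lemma gives a power saving for \emph{every} non-parallel partner of $\br$. It will handle the exceptions in Theorem~\ref{thm:indep}.

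\begin{lemma}[Overlap estimate]\label{lem:overlap}
For $c,\theta\in(0,1)$ there are $\beta>0$ and $n_1$ with the following property. Let $\lambda$ be a $c$-diffuse product on $\I^n$, and let $T\ge2$. Let $\q,\br\in\Z^n$ be linearly independent with $|\q|,|\br|\le T$, and suppose that $\br$ has at least $n_1$ nonzero coordinates. If $I,J$ are arcs with $|I|\ge1/T$ and $|J|\le T^{-\theta}$, then
\[
\lambda(\q\cdot x\in J,\ \br\cdot x\in I)\ll|I|\,T^{-\beta}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\nu_1\times\dots\times\nu_n$. Put $\gamma=\gamma(\theta/12)$, $p=p(\gamma)$ and $n_1=p+2$. By \eqref{eq:two}, the measure in question is at most $4|I|T^{-\theta}\Sigma$, where
\[
\Sigma=\sum_{|k|\le T^\theta}\sum_{|l|\le T}\ \prod_{h=1}^n|\widehat\nu_h(kq_h+lr_h)|.
\]
All the frequencies here are at most $T^3$ in modulus. Fix $i,j$ with $q_ir_j\ne q_jr_i$. The $i$th and $j$th frequencies determine $(k,l)$. By Lemma~\ref{lem:flat}(ii), there are therefore $O(T^{\theta/2})$ terms in which the $i$th and $j$th factors both exceed $T^{-3\gamma}$.

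In each other term, bound the product of these two factors by $T^{-3\gamma}$. Keep a fixed set of $p$ further factors with $r_h\ne0$. For each $k$, H\"older's inequality and Lemma~\ref{lem:flat}(i) bound the sum of their product over $l$ by $O(T^\gamma)$. So $\Sigma\ll T^{\theta/2}+T^{\theta-2\gamma}$, and we may take $\beta=\min(\theta/2,2\gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:indep}}

The first inequality is trivial. For the second, write $\lambda=\nu_1\times\dots\times\nu_n$, and set
\[
p=p(\eps/2),\qquad\gamma=\gamma\Big(\frac{\eps}{32pa}\Big),\qquad s=\lceil2/\gamma\rceil.
\]
None of these depends on $n$. Assume that $\eps n\ge\max(s,14p)$, and put $K=H^{an}$.

If $|k|,|l|\le K$ and $|\q|\le H$, then $|k\q+l\br|\le2HK\le K^2$. Let $\cE$ be the set of integers $u$ with $|u|\le K^2$ such that $|\widehat\nu_i(u)|>K^{-2\gamma}$ for some $i$. By Lemma~\ref{lem:flat}(ii),
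\[
\#\cE\ll H^{\eps n/(16p)}.
\]
Let $\cR$ be the set of integer pairs $(k,l)$, with $k\ne0$, that solve some nonsingular $2\times2$ linear system with integer coefficients in $[-H,H]$ and right-hand sides in $\cE$. This set does not depend on $\q$, and
\begin{equation}\label{eq:Rsize}
\#\cR\ll H^4(\#\cE)^2\ll H^{4+\eps n/(8p)}.
\end{equation}

First discard every $\q$ for which there is a set $D$ of fewer than $s$ indices such that $q_ir_j=q_jr_i$ for all $i,j\notin D$. Given $D$, there is an index $i\notin D$ with $r_i\ne0$, and such a $\q$ is determined by its coordinates in $D\cup\{i\}$. So we have discarded $O(H^s)=O(H^{\eps n})$ vectors.

Let $\q$ be one of the remaining vectors, and consider a term of $R_\lambda(\q,\br;K)$. If at least $s$ coordinates of $k\q+l\br$ lie outside $\cE$, the term is at most $K^{-2\gamma s}\le K^{-4}$. Otherwise there are $i,j$ with $q_ir_j\ne q_jr_i$ such that $kq_i+lr_i$ and $kq_j+lr_j$ both lie in $\cE$, and then $(k,l)\in\cR$. Thus
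\[
R_\lambda(\q,\br;K)\le9K^{-2}+G(\q),\qquad\text{where }G(\q)=\sum_{(k,l)\in\cR}|\widehat\lambda(k\q+l\br)|.
\]
For each $(k,l)\in\cR$, Lemma~\ref{lem:flat}(i) gives
\[
\sum_{|\q|\le H}|\widehat\lambda(k\q+l\br)|^p=\prod_{i=1}^n\ \sum_{|q|\le H}|\widehat\nu_i(kq+lr_i)|^p\ll H^{\eps n/2}.
\]
By Minkowski's inequality and \eqref{eq:Rsize}, we have $\sum_{|\q|\le H}G(\q)^p\ll H^{4p+5\eps n/8}$. The number of $\q$ with $G(\q)>1/(2H)$ is therefore
\[
\ll H^{5p+5\eps n/8}\le H^{\eps n}.
\]
Since $9K^{-2}\le1/(2H)$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:univ}}

We may assume that $\eta<1$ and $c\le1/12$, so that Lebesgue measure is itself a $c$-diffuse product. It is then enough to find a zero-one criterion for $\mu(\cA_{n,m}(\Psi))$ that does not involve $\mu$.

Put $\tau=n/m$ and $b=2/\alpha$. Write $A_\q=A(\q,B_\q)$, and let $\ell_\q$ be the side of $B_\q$. By \eqref{eq:crude}, the balls with $|B_\q|<|\q|^{-bn}$ make a finite contribution to both $\sum\mu(A_\q)$ and $\sum|B_\q|$. We replace them, and the finitely many exceptions to \eqref{eq:decay}, by the empty set. Every nonempty ball now satisfies
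\begin{equation}\label{eq:normal}
|\q|^{-b\tau}\le\ell_\q\le|\q|^{-\eta\tau},\qquad\mu(A_\q)+|B_\q|\ll|\q|^{-\alpha\eta n}.
\end{equation}
The argument depends on the size of $\tau$.

\begin{proposition}[Many forms]\label{prop:forms}
There is $\delta=\delta(c,\eta)\in(0,1/3]$ such that, if $\tau\le\delta$, then $\mu(\cA_{n,m}(\Psi))$ is $0$ or $1$ according as $\sum|B_\q|$ converges or diverges.
\end{proposition}

\begin{proof}
Put $\eps=\alpha\eta/7$, $\gamma=\gamma(\eps/3)$ and $\delta=\min(\eps,\gamma)/(b+1)$. Note that $m\ge n/\delta\ge3$. We ignore vectors whose balls are empty. For a level $H$, define
\[
K_H=H^{(b+1)\tau},\qquad
\cW_H=\big\{\bw\in\Z^n:|\bw|\le H^3,\ \max_j|\widehat\lambda_j(\bw)|>H^{-3\gamma}\big\}.
\]
Then $K_H\le H^{\min(\eps,\gamma)}$. Lemma~\ref{lem:flat}(ii), applied in each coordinate, gives $\#\cW_H\ll H^{\eps n}$.

Let $\q$ have level $H$, and let $|\br|\le|\q|$. Put
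\[
\Lambda(\q,\br)=\{(k,l)\in\Z^2:|k|,|l|\le K_H,\ k\q+l\br\in\cW_H\}.
\]
The pairs $(k,l)$ with $|k|,|l|\le K_H$ that lie outside $\Lambda(\q,\br)$ contribute
\begin{equation}\label{eq:minor}
\sum|\widehat\lambda_j(k\q+l\br)|\le9K_H^2H^{-3\gamma}\ll H^{-\tau}.
\end{equation}
Say that $\q$ \emph{resonates} with $\br$ if $\Lambda(\q,\br)$ contains a pair with $k\ne0$. For a given $\br$, the number of $\q$ of level $H$ that resonate with it is
\begin{equation}\label{eq:partners}
\ll K_H^2\,\#\cW_H\ll H^{3\eps n}.
\end{equation}
By \eqref{eq:normal}, we may discard the vectors that resonate with $\0$. For the others, $K_H^{-1}\le\ell_\q H^{-\tau}$, so \eqref{eq:one} and \eqref{eq:minor} give
\[
\mu(A_\q)=(1+O(H_\q^{-\tau}))|B_\q|.
\]
This settles the convergence case.

For divergence, list the remaining vectors in order of norm, and consider pairs with $|\br|\le|\q|$. If $\q$ does not resonate with $\br$, then \eqref{eq:two} with $K=K_{H_\q}$ and $L=K_{H_\br}$ gives
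\[
\mu(A_\q\cap A_\br)\le(1+O(H_\br^{-\tau}))|B_\q||B_\br|.
\]
We show that the resonant pairs, which include the diagonal, form an admissible error term in Lemma~\ref{lem:BC}. Write $H=H_\q$.

Suppose first that $\Lambda(\q,\br)$ contains two linearly independent pairs. These pairs, together with the corresponding two elements of $\cW_H$, determine both $\q$ and $\br$. So there are $\ll K_H^4(\#\cW_H)^2\ll H^{6\eps n}$ such pairs $(\q,\br)$ at level $H$. Each contributes at most $\mu(A_\q)\ll H^{-7\eps n}$, and the total over all levels is finite.

Otherwise, $\Lambda(\q,\br)$ consists of multiples $t(k_0,l_0)$ of one primitive pair with $k_0\ge1$. Put $\bw=k_0\q+l_0\br$. Apply \eqref{eq:two} with $K=1/\ell_\q$ and $L=1/\ell_\br$, both of which are at most $K_H$. By \eqref{eq:minor}, the $j$th column contributes a factor
\[
\ll\ell_\q\ell_\br\Big(1+\sum_{|tk_0|\le1/\ell_\q,\ |tl_0|\le1/\ell_\br}|\widehat\lambda_j(t\bw)|\Big).
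\]
If $\bw\ne\0$, this is $\ll\ell_\br\ell_\q^\alpha$ by Lemma~\ref{lem:flat}(iii). If $\bw=\0$, then $|l_0|\ge k_0$, and the factor is $\ll\ell_\q\ell_\br+\ell_\q/|l_0|$. Hence
\[
\mu(A_\q\cap A_\br)\ll|B_\br|H^{-7\eps n}+1_{\bw=\0}\,|B_\q|\,|l_0|^{-m}.
\]
For fixed $\br$, the first term sums over resonant $\q$ to $O(|B_\br|)$, by \eqref{eq:partners}. For fixed $\q$, the equation $\bw=\0$ determines $\br$ from $(k_0,l_0)$. The second term therefore sums to $\ll|B_\q|\sum_{l\ge1}l^{1-m}\ll|B_\q|$. Lemma~\ref{lem:BC} completes the proof.
\end{proof}

When $\tau>\delta$, parallel vectors can overlap heavily, so we group them together. Let $\bv$ run over the primitive vectors of $\Z^n$, one from each pair $\pm\bv$. Put $\kappa=2/(\alpha\eta)$, and define
\[
E_\bv=\bigcup_{0<|t|\le|\bv|^\kappa}\{\z\in\R^m/\Z^m:t\z\in B_{t\bv}\},\qquad
F_\bv=\{\x:\bv\x\in E_\bv\}=\bigcup_{0<|t|\le|\bv|^\kappa}A_{t\bv}.
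\]

\begin{proposition}[Many variables]\label{prop:vars}
There is $n_0=n_0(c,\eta)$ such that, if $\tau>\delta$ and $n\ge n_0$, then $\mu(\cA_{n,m}(\Psi))$ is $0$ or $1$ according as $\sum|E_\bv|$ converges or diverges.
\end{proposition}

\begin{proof}
Set
\[
g=\kappa/\delta+(\kappa+1)b,\qquad h=g+1/\delta,\qquad a=g+2,\qquad\theta=\eta/(2h).
\]
Take $\beta$ and $n_1$ from Lemma~\ref{lem:overlap}, and put $\eps=\frac12\min(\alpha\eta,\beta)$. All of these depend only on $c$ and $\eta$. Let $n$ be so large that Theorem~\ref{thm:indep} applies, and that $\alpha\eta n\ge2$, $\eps n\ge n_1$ and $\beta n>2\kappa$.

Since $\kappa(\alpha\eta n-1)\ge n$, \eqref{eq:normal} gives
\[
\sum_\bv\sum_{|t|>|\bv|^\kappa}\mu(A_{t\bv})\ll\sum_\bv|\bv|^{-\alpha\eta n-n}<\infty.
\]
So $\cA_{n,m}(\Psi)$ and $\limsup F_\bv$ differ by a $\mu$-null set. We also have
\begin{equation}\label{eq:Fcrude}
\mu(F_\bv)+|E_\bv|\ll|\bv|^{-\alpha\eta n}.
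\end{equation}

Put $\rho_\bv=H_\bv^{-g\tau-1}$ and $K_\bv=H_\bv^{an}$. As $\tau\le n$, we have $K_\bv^{-1}\le\rho_\bv/H_\bv$. By \eqref{eq:normal}, the set $E_\bv$ is a finite union of balls with sides at least
\[
H_\bv^{-\kappa-(\kappa+1)b\tau}\ge H_\bv\rho_\bv.
\]

Call $\bv$ \emph{good} if $H_\bv\ge4$, if $\bv$ has at least $\eps n$ nonzero coordinates, and if $R_{\lambda_j}(\bv;K_\bv)\le1/H_\bv$ for every $j$. By Theorem~\ref{thm:indep} with $\br=(1,\dots,1)$, only $O(H^{\eps n})$ vectors of level $H$ are not good. By \eqref{eq:Fcrude}, we may discard them. If $\bv$ is good, \eqref{eq:one} shows that $\bv\x$ lies in any given ball of side $\rho_\bv$ with probability $(1+O(1/H_\bv))\rho_\bv^m$. Lemma~\ref{lem:boxes} then gives
\[
\mu(F_\bv)=(1+O(1/H_\bv))|E_\bv|,
\]
which settles the convergence case.

For divergence, let $\bu\ne\bv$ be good, with $|\bu|\le|\bv|$, and write $H=H_\bv$. Suppose first that
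\begin{equation}\label{eq:typical}
R_{\lambda_j}(\bv,\bu;K_\bv)\le1/H\qquad\text{for every }j.
\end{equation}
Apply \eqref{eq:two} with $K=K_\bv$ and $L=K_\bu$. The double sum is at most $1+1/H_\bu+1/H$. So any balls $Q,Q'$ of sides $\rho_\bv,\rho_\bu$ satisfy
\[
\mu(A(\bv,Q)\cap A(\bu,Q'))\le(1+O(1/H_\bu))|Q||Q'|.
\]
Two applications of Lemma~\ref{lem:boxes} give
\[
\mu(F_\bv\cap F_\bu)\le(1+O(1/H_\bu))|E_\bv||E_\bu|.
\]

For a given $\bu$, Theorem~\ref{thm:indep} shows that \eqref{eq:typical} fails for only $O(H^{\eps n})$ vectors $\bv$ of level $H$. For these we use Lemma~\ref{lem:overlap} with $T=H^{h\tau}$. If $0<|t|\le|\bv|^\kappa$, then $t\bv$ and $\bu$ are linearly independent, and
\[
|t\bv|\le H^{\kappa+1}\le T,\qquad\rho_\bu\ge1/T,\qquad\ell_{t\bv}\le H^{-\eta\tau/2}=T^{-\theta}.
\]
Applying the lemma in each column, we find that
\[
\mu(A_{t\bv}\cap A(\bu,Q'))\ll|Q'|\,T^{-\beta m}\le|Q'|\,H^{-\beta n}
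\]
for every ball $Q'$ of side $\rho_\bu$. Lemma~\ref{lem:boxes} and a sum over $t$ give $\mu(F_\bv\cap F_\bu)\ll|E_\bu|H^{\kappa-\beta n}$. The exceptional partners of $\bu$ thus contribute
\[
\ll|E_\bu|\sum_HH^{\kappa+\eps n-\beta n}\ll|E_\bu|,
\]
where $H$ runs over the powers of $2$. The diagonal term $\mu(F_\bu)$ is also $O(|E_\bu|)$. Lemma~\ref{lem:BC} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Take $N=n_0^2/\delta$. If $nm\ge N$ and $\tau>\delta$, then $n^2>\delta nm\ge n_0^2$. So one of Propositions~\ref{prop:forms} and~\ref{prop:vars} applies. Its criterion is the same for $\mu$ as for Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The sequence $a_k=(2\psi(q_k))^m$ is non-increasing. If its sum converges, then $a_k\le1/k$ for large $k$. If its sum diverges, then so does $\sum\min(a_k,1/k)$, by Cauchy condensation. In both cases we may assume that $a_k\le1/k\le q_k^{-1/C}$ for large $k$. Apply Proposition~\ref{prop:forms} with $n=1$ and $\eta=1/(2C)$, taking $B_q$ to be empty unless $q$ is one of the $q_k$.
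\end{proof}

\section{Proof of Theorem~\ref{thm:haus}}

Let $\nu$ be the regular measure on $\cK$, which is diffuse by Lemma~\ref{lem:examples}. Put $\mu=\nu^{nm}$ and $\omega=\nu^m$. Let $\ell_q$ be the side of $B_q$, and set
\[
s=md-\sigma,\qquad s_0=md-\sigma_0,\qquad\rho_q=\ell_q/q,\qquad w_q=\rho_q^{-\sigma}.
\]
The series in the theorem is $\sum q^{n-1}w_q\ell_q^m$. In this section we take $b=1+2/(m-\sigma_0)$ and $a=2b+2$. We take $\beta$ from Lemma~\ref{lem:overlap} with $\theta=1/(4mb)$, and put $\eps=\min(\beta/2,s_0/(4m))$. Finally, $n$ is large in terms of these parameters, $m$ and $\nu$.

As in the proof of Theorem~\ref{thm:KG}, we may assume that every term of the series is at most $1$. Balls of side at most $q^{-bn}$ contribute terms of size at most $q^{m-1-n}$. We enlarge them to side $q^{-bn}$ in the convergence case, and delete them in the divergence case. The nonempty balls now satisfy
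\begin{equation}\label{eq:hnormal}
q^{-bn}\le\ell_q\le q^{-(n-1)/m},\qquad\rho_q\le q^{-n/m},\qquad
w_q\ell_q^{md}=q^\sigma\ell_q^s\le q^{-s_0n/(2m)}.
\end{equation}

Let $B$ be a ball of side $\ell$, and let $q\in\N$. The set $D=\{\z\in\R^m:q\z\in B\}$ consists of cubes of side $\ell/q$, spaced $1/q$ apart. By regularity, the part of $\cK^m$ within distance $r\le1$ of a point $\z'$ meets $O((1+qr)^{md})$ of them. Hence
\begin{equation}\label{eq:D}
\omega\{\z\in D:|\z-\z'|\le r\}\ll(1+qr)^{md}(\ell/q)^{md},\qquad\omega(D)\ll\ell^{md}.
\end{equation}
Fixing all rows of $\x$ but one, we deduce that $\mu(A(\q,B))\ll\ell^{md}$ for every $\q\ne\0$.

\begin{proof}[Proof of the convergence part]
Let $|\q|=q$ be large, and choose a maximal $\rho_q$-separated subset of $A(\q,B_q)\cap\cK^{nm}$. The balls of radius $\rho_q/2$ about its points are disjoint. Within $\I^{nm}$ they lie in $A(\q,B_q^*)$, where $B_q^*$ is the concentric dilate of $B_q$ by $n+1$. So the balls of radius $\rho_q$ about these points cover $A(\q,B_q)\cap\cK^{nm}$, and the sum of the $(nmd-\sigma)$th powers of their radii is
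\[
\ll w_q\,\mu(A(\q,B_q^*)).
\]
By Theorem~\ref{thm:indep} and \eqref{eq:one}, this is $\ll w_q\ell_q^m$ for all but $O(H^{\eps n})$ vectors of level $H$. For the others it is $\ll w_q\ell_q^{md}\ll H^{-2\eps n}$, by \eqref{eq:hnormal}. The sum over all $\q$ converges, so the limsup set is $\cH^{nmd-\sigma}$-null.
\end{proof}

For divergence we use the energy method familiar from random covering problems \cite{Kahane}. The last row of the matrix is absorbed into the centers of the targets. This costs nothing, because all our estimates are uniform in the centers.

\begin{proof}[Proof of the divergence part]
Write $\x=(\x',\z)$, where $\z$ is the last row. Let $\E$ denote integration in $\x'$ with respect to $\nu^{(n-1)m}$. Put $\lambda=\nu^{n-1}$ and $K_H=H^{a(n-1)}\ge H^{bn+1}$.

Let $\cQ$ be the set of vectors $\q=(\bv,q)$ such that $B_q$ is nonempty, $\bv\in\{1,\dots,q\}^{n-1}$ is primitive, and $R_\lambda(\bv;K_H)\le1/H$, where $H=H_\q$. By Theorem~\ref{thm:indep} in dimension $n-1$, each large $q$ with $B_q\ne\emptyset$ has $\gg q^{n-1}$ such vectors $\bv$. We can therefore choose disjoint finite sets $\cQ_k\subset\cQ$, whose least norms tend to infinity, such that
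\[
Z_k=\sum_{\q\in\cQ_k}w_q\ell_q^m\to\infty.
\]
Define
\[
f_k=Z_k^{-1}\sum_{\q\in\cQ_k}w_q1_{A(\q,B_q)}.
\]
For a bounded real Borel function $g$ on $\I^m$, let
\[
\|g\|_s^2=\iint\frac{g(\z)g(\z')}{|\z-\z'|_2^{s}}\,d\omega(\z)\,d\omega(\z'),
\]
where $|\cdot|_2$ is the Euclidean norm. This is finite because $s<md$. By the Fourier representation of Riesz energy \cite[Chapter 12]{Mattila}, $\|\cdot\|_s$ is a seminorm and $|\int g\,d\omega|\ll\|g\|_s$. We claim that every box $U$ satisfies
\begin{equation}\label{eq:energy}
\E\,\big\|1_U\big(f_k(\x',\cdot)-1\big)\big\|_s^2\to0.
\end{equation}

By \eqref{eq:one}, we have $\E f_k(\x',\z)\to1$ uniformly in $\z$. So it suffices to show that $\E\|1_Uf_k\|_s^2\le\|1_U\|_s^2+o(1)$. The left side is $Z_k^{-2}\sum w_qw_r\Gamma(\q,\br)$, summed over $\q=(\bv,q)$ and $\br=(\bu,r)$ in $\cQ_k$, where
\[
\Gamma(\q,\br)=\E\iint_{U\times U}\frac{1_{\bv\x'+q\z\in B_q}\,1_{\bu\x'+r\z'\in B_r}}{|\z-\z'|_2^{s}}\,d\omega(\z)\,d\omega(\z').
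\]
By symmetry we may assume that $r\le q$. Write $H=H_\q$. There are three kinds of pairs.

\emph{Typical pairs.} If $R_\lambda(\bv,\bu;K_H)\le1/H$, apply \eqref{eq:two} for fixed $\z,\z'$, with $K=K_H$ and $L=K_{H_\br}$. This gives
\[
\Gamma(\q,\br)\le(1+O(1/r))\,\ell_q^m\ell_r^m\|1_U\|_s^2.
\]
Such pairs contribute at most $\|1_U\|_s^2+o(1)$.

\emph{Diagonal pairs.} For fixed $\x'$, let $D=\{\z:\bv\x'+q\z\in B_q\}$. Use the regularity of $\omega$ where $|\z-\z'|\le\rho_q$, and \eqref{eq:D} on the larger dyadic annuli. With \eqref{eq:hnormal}, this gives
\begin{equation}\label{eq:potential}
\sup_{\z'}\int_D|\z-\z'|_2^{-s}\,d\omega(\z)\ll\rho_q^\sigma+\ell_q^{md}\ll1/w_q.
\end{equation}
So $w_q\Gamma(\q,\q)\ll\ell_q^m$, and the diagonal contributes $O(1/Z_k)$.

\emph{Exceptional pairs.} By Theorem~\ref{thm:indep}, each $\br$ has $O(H^{1+\eps n})$ remaining partners $\q\ne\br$ of level $H$. By \eqref{eq:D} and \eqref{eq:hnormal}, the region $|\z-\z'|>\rho_q^{1/2}$ contributes to $w_q\Gamma(\q,\br)$ an amount
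\[
\ll\ell_r^m\,w_q\ell_q^{md}\rho_q^{-s/2}\le\ell_r^m\,q^m\rho_q^{s/2}\ll\ell_r^mH^{m-2\eps n}.
\]
In the complementary region, $\z\in D$ implies that $(\x',\z')\in A(\q,B')$. Here $B'$ is the ball concentric with $B_q$ whose side is $3q\rho_q^{1/2}$, which is at most $H^{-n/(4m)}$ for large $k$. By \eqref{eq:potential}, this region contributes $\ll\mu(A(\q,B')\cap A(\br,B_r))$. The vectors $\q$ and $\br$ are distinct, primitive and positive, and hence linearly independent. Lemma~\ref{lem:overlap} with $T=H^{bn}$ therefore bounds this measure by $O(\ell_r^mH^{-\beta n})$. Since $\beta\ge2\eps$, the exceptional pairs contribute
\[
\ll Z_k^{-2}\sum_{\br\in\cQ_k}w_r\ell_r^m\sum_HH^{m+1-\eps n}\ll1/Z_k.
\]
This proves \eqref{eq:energy}.

Call a function \emph{simple} if it is a finite positive combination of indicators of closed boxes with rational vertices. Pass to a subsequence of the $f_k$. By \eqref{eq:energy}, we may then assume that, for almost every $\x'$, we have $\|g(f_k(\x',\cdot)-1)\|_s\to0$ for every simple $g$. Fix such an $\x'$ and a small $\eps_0>0$.

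Let $g_0=1$. Given a simple $g_i$, choose $k_i$ larger than all earlier choices, with $\|g_if_{k_i}-g_i\|_s<\eps_02^{-i}$. The function $g_if_{k_i}$ is a finite positive combination of indicators of boxes, whose boundaries are $\omega$-null. Shrinking these boxes slightly gives a simple $g_{i+1}\le g_if_{k_i}$ with $\|g_{i+1}-g_i\|_s<\eps_02^{-i}$.

The measures $g_i\omega$ have bounded $s$-energies, and their masses lie in $[1/2,3/2]$ if $\eps_0$ is small. The compact sets $\{g_i>0\}$ are nested. Any weak limit is therefore a nonzero measure of finite $s$-energy, supported on points $\z\in\cK^m$ with $f_{k_i}(\x',\z)>0$ for every $i$. For these points, $(\x',\z)\in\cA_{n,m}(\Psi)$. A set carrying such a measure has infinite $\cH^s$-measure \cite[Theorem 8.7]{Mattila}.

Thus the slice of $\cA_{n,m}(\Psi)\cap\cK^{nm}$ above $\x'$ has infinite $\cH^s$-measure, for a set of $\x'$ of positive $\cH^{(n-1)md}$-measure. The slicing inequality \cite[2.10.25]{Federer} states that
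\[
\int^*\cH^s(E_{\x'})\,d\cH^t(\x')\ll\cH^{s+t}(E)
\]
for any set $E$ with slices $E_{\x'}$. Taking $t=(n-1)md$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of (a)]
Let $\cK$ be the set of numbers in $\I$ with digits $0$ and $1$ in a large base, and let $\nu$ be its natural measure. Choose the base so that $d=\dim_H\cK$ satisfies $(n+m+1)d<1$. For each level $H$, give the balls $B_q$ with $H/2\le q<H$ the side $\ell=H^{-(n+1)/m}$. Then $\sum q^{n-1}|B_q|<\infty$.

The set $\cK^m$ is covered by $O(H^{(n+m+1)d})$ open cubes of side $\ell/H$. For large $H$ there are at most $H/2$ of them. Assign to each cube its own integer $q\in[H/2,H)$, and center $B_q$ at $q$ times the center of the cube. The first row of any $\x\in\cK^{nm}$ lies in one of the cubes, and then $\x\in A((q,0,\dots,0),B_q)$. Hence $\cK^{nm}\subset\cA_{n,m}(\Psi)$.
\end{proof}

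\begin{proof}[Proof of (b)]
Put $l_k=\lfloor(\log_2k)/m\rfloor$. Let $\psi(3^{k^2})=2\cdot3^{-l_k}$ for large $k$, and let $\psi$ vanish elsewhere. Then $\sum\psi(q)^m\ll\sum k^{-\log_23}<\infty$. Consider the event that the ternary digits in positions $k^2+1,\dots,k^2+l_k$ vanish in all $m$ coordinates of $\x$. These events are independent, and have probabilities $2^{-ml_k}\ge1/k$. Each implies that $\|3^{k^2}\x\|<\psi(3^{k^2})$. So $\cA^\0_{1,m}(\psi)$ is Lebesgue null but has full $\mu$-measure. For general $n$, attach the same balls to the vectors $(3^{k^2},0,\dots,0)$, and let all other balls be empty.
\end{proof}

\end{document}
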